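\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\nor}{nor}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title[Reduced powers that are ultrapowers]{Reduced powers that are ultrapowers, without the Continuum Hypothesis}
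\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the following is consistent with ZFC and an arbitrarily large continuum. There is a nonprincipal ultrafilter $\cU$ on $\bbN$ such that, for every countable (or separable metric) structure $A$, the ultrapower of $C(K,A)$ by $\cU$ is isomorphic to the reduced power of $C(K,A)$ by the Fr\'echet filter. Here $K$ is the Cantor space. This answers a question of Farah and Shelah in the negative.
\end{abstract}
\maketitle

Ultraproducts and reduced products modulo the ideal $\Fin$ of finite sets both turn a sequence of countable structures into a countably saturated structure of cardinality at most $\fc=2^{\aleph_0}$. Under the Continuum Hypothesis (CH) such structures are saturated, and hence determined by their theories. Let $K$ be the Cantor space and let $C(K,A)$ be the structure of continuous functions from $K$ into $A$. Farah \cite{Fa} proved that CH implies
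\begin{equation}\label{E.CH}
\textstyle\prod_\cU C(K,A)\cong\prod_{\Fin}A
\end{equation}
for every countable or separable $A$ and every nonprincipal ultrafilter $\cU$ on $\bbN$.

Farah and Shelah \cite{FS2} showed that CH cannot simply be omitted. Their main theorem provides a forcing extension in which no nonprincipal ultraproduct of countable models of a theory with the robust order property is isomorphic to a reduced product of countable structures modulo $\Fin$. De Bondt, Farah and Vignati \cite{DFV} proved that stable reduced products of countable structures are saturated in ZFC, and that consistently no unstable one is isomorphic to a nonprincipal ultrapower over $\bbN$.

The optimal form of these results would assume only that CH fails. Accordingly, \cite[Question~8.1]{FS2} asks whether CH follows from an isomorphism $\prod_\cU A\cong\prod_{\Fin}A$, where $A$ is a countable or separable structure whose theory has the order property. The question is recorded as open in \cite{DFV}. We show that the answer is negative, and that all structures of the form $C(K,A)$ can have such an isomorphism simultaneously.

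A \emph{cofinal Kurepa family} on $\kappa$ is a family $\cJ$ of countable subsets of $\kappa$ such that every countable $X\subseteq\kappa$ is included in a member of $\cJ$ and has only countably many traces $X\cap J$, for $J\in\cJ$. Such families exist on every $\aleph_n$ in ZFC, and on every uncountable cardinal if $V=L$ (\cite[\S7.6]{To}).

\begin{theorem}\label{T.main}
Assume CH, and let $\kappa=\kappa^{\aleph_0}>\aleph_1$ carry a cofinal Kurepa family (for example, $\kappa=\aleph_2$). Some proper, $\aleph_2$-cc forcing notion forces that $\fc=\kappa$ and that there is a nonprincipal ultrafilter $\cU$ on $\bbN$ with the following property. For every countable (or separable metric) structure $A$ there is an isomorphism
\[
\textstyle\prod_{\Fin}C(K,A)\cong\prod_\cU C(K,A)
\]
that is the identity on the diagonal copies of $C(K,A)$.
\end{theorem}

The structure $A$ need not belong to the ground model. There is also a version for products.

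\begin{theorem}\label{T.products}
In the same extension, for every sequence $(A_n)$ of countable (or separable metric) structures of the same language there are nonempty finite sets $T_i\subseteq\bbN$ such that $\prod_{\Fin}C(K,A_n)$ is isomorphic to the ultraproduct by $\cU$ of the finite direct products $\prod_{n\in T_i}C(K,A_n)$.
\end{theorem}

The countable atomless Boolean algebra is $C(K,\{0,1\})$, and its theory has the order property. For a $C^*$-algebra $A$ we have $C(K,A)\cong A\otimes C(K)$. Theorem~\ref{T.main} therefore has the following consequence.

\begin{corollary}
It is consistent with ZFC and an arbitrarily large continuum that some nonprincipal ultrafilter $\cU$ on $\bbN$ satisfies the following.
\begin{enumerate}
\item The countable atomless Boolean algebra $B$ satisfies $\prod_\cU B\cong\prod_{\Fin}B$.
\item For every separable $C^*$-algebra $A$, the ultrapower $(A\otimes C(K))^\cU$ is isomorphic to the asymptotic sequence algebra $(A\otimes C(K))^\infty$.\qed
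\end{enumerate}
\end{corollary}

Thus the forcing extension in the main theorem of \cite{FS2} cannot be replaced by an arbitrary model in which CH fails. We obtain \eqref{E.CH} itself when $A\cong C(K,A)$. We do not decide whether $\mathcal P(\bbN)/\Fin$ can be an ultrapower when CH fails; see \S\ref{S.concluding}.

Our forcing adds the reals, the ultrafilter, and the isomorphisms together. The reals come from a lim-inf creature forcing with halving, in the tradition of \cite{RS,KS,FGKS}, and the proof of properness follows the pattern of those papers. Each condition also carries countably many pairs of names that approximate the isomorphisms. These pairs must match at generic points and also on all suitably thin subproducts of the condition. This stronger requirement makes it possible both to extend the approximations and to amalgamate two copies of a condition.

\subsection*{Notation}
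All languages are countable. Operations in $C(K,A)$ are pointwise, and a relation holds if it holds at every point. In the metric case predicates are evaluated by taking suprema over $K$. `Almost all' means `all but finitely many'. Stronger conditions are smaller.

\subsection*{Rough outline}
Creatures are introduced in \S\ref{S.creatures}, and a Ramsey theorem for sequences of creatures is proved in \S\ref{S.Ramsey}. In \S\ref{S.forcing} we define the forcing and show that it preserves cardinals. The back-and-forth step is in \S\ref{S.extension}, and the theorems are proved in \S\ref{S.proofs}. Open problems are in \S\ref{S.concluding}.

\section{Creatures}\label{S.creatures}

Fix $\kappa$ and a cofinal Kurepa family $\cJ$ as in Theorem~\ref{T.main}. A \emph{cell} is a triple $c=(\eta,\zeta,m)\in\kappa\times\omega_1\times\bbN$. Its \emph{class} is $\eta$ and its \emph{level} is $m$.

To each level $m$ we attach a number $b_m$ and functions $\tau_m,\sigma_m\colon\bbN\to\bbN$ such that $\tau_m(0)=1$, $\sigma_m(0)=2$, and
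\[
\tau_m(h+1)\ge(\tau_m(h)+2)^2,\qquad \sigma_m(d+1)\ge(\sigma_m(d)+2)^2.
\]
The set of \emph{faces} of a cell $c$ of level $m$ is $F_c=F_m=\{0,\dots,\sigma_m(\tau_m(mb_m))-1\}$.

\begin{definition}
A \emph{creature} of level $m$ is a pair $\bc=(D,(S_c:c\in u))$ with the following properties.
\begin{enumerate}
\item $u$ is a set of at most $m$ cells of level $m$.
\item $D\subseteq\{0,\dots,\tau_m(mb_m)-1\}$ has size $\tau_m(h)$ for some $h=\hgt(\bc)$, the \emph{height} of $\bc$.
\item Each $S_c\subseteq F_m$ has size $\sigma_m(\max D)$.
\end{enumerate}
Its \emph{norm} is $\nor(\bc)=\min\{\hgt(\bc)/b_m,\ m/(|u|+1)\}$, and its \emph{points} are the elements of $\prod_{c\in u}S_c$. We write $\bd\le\bc$ if $D^\bd\subseteq D^\bc$, $u^\bd\supseteq u^\bc$, and $S^\bd_c\subseteq S^\bc_c$ for $c\in u^\bc$. If also $u^\bd=u^\bc$, then $\bd$ is a \emph{subcreature} of $\bc$.
\end{definition}

The parameters are chosen by recursion on $m$, and they are computable. First take $b_m>b_{m-1}$ with $b_m\ge2^{s_0\cdots s_{m-1}}$, where $s_l$ bounds both $|F_l|^l$ and the number of creatures on a fixed set of cells of level $l$. Then choose $\tau_m$ and $\sigma_m$ as follows.

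\begin{lemma}\label{L.big}
We can choose $\tau_m$ and $\sigma_m$ so that the following holds. If the points and subcreatures of a creature of level $m$ and height $h+1$ are coloured with $b_m$ colours, then it has a subcreature of height $h$ in which all points have the same colour and the colour of a subcreature depends only on its height.
\end{lemma}

\begin{proof}
Let $d=\max D$. Use the product Ramsey theorem (\cite{GRS}) to choose $\sigma_m(d)$ sufficiently large relative to $\sigma_m(d-1)$, $d$, $m$ and $b_m$. Then the sets $S_c$ can be shrunk to size $\sigma_m(d-1)$ so that all points have the same colour, and the colour of a subcreature $\bq$ with $\max D^\bq<d$ depends only on $D^\bq$. If $\tau_m(h+1)$ is sufficiently large relative to $\tau_m(h)$ and $b_m$, Ramsey's theorem gives a subset of $D\setminus\{d\}$ of size $\tau_m(h)$ on which this colour depends only on $|D^\bq|$. Cut the sets $S_c$ to the corresponding size.
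\end{proof}

For $h<\hgt(\bc)$ we define a subcreature $\bc\dn h$ of height $h$ that is evenly spread in $\bc$. Let $t=\tau_m(\hgt(\bc)-1)$ and $t'=\sigma_m(\max D^\bc-1)$. The set $E=D^{\bc\dn h}$ consists of the elements of $D^\bc$ in positions $t,2t,\dots,\tau_m(h)t$, counting from $1$. From each $S^\bc_c$ take the elements in positions $t',2t',\dots,\sigma_m(\max E)t'$.

\begin{lemma}\label{L.pad}
Suppose that $\bd=\bp\dn h_1$ and $h_2+2\le\hgt(\bp)$.
\begin{enumerate}
\item If $h_1<h_2$ and $\bq$ is a subcreature of $\bd$ of height $h$, then $\bp$ has a subcreature $\bc$ of height $h_2$ such that $\bd\le\bc$ and $\bc\dn h=\bq$.
\item If $E\subseteq D^\bd$, $|E|<\tau_m(h_2)$, and $Y_c\subseteq S_c^\bd$, then $\bp$ has a subcreature $\bc$ of height $h_2$ such that $E$ is an initial segment of $D^\bc$ and each $Y_c$ is an initial segment of $S^\bc_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
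Disregard the two largest elements of $D^\bp$. Every gap of $D^\bd$ in $D^\bp$, including the two at the ends, still has at least $\tau_m(h_2)$ elements. For every remaining $d\in D^\bp$, every gap of $S^\bd_c$ in $S^\bp_c$ has at least $\sigma_m(d)$ elements. We use these elements as padding, and always arrange that $\max D^\bc>\max D^\bd$. This gives $|S^\bd_c|\le\sigma_m(\max D^\bc-1)$.

For (2), pad above $D^\bd$ and $S^\bd_c$. For (1), note that $|D^\bd|\le t=\tau_m(h_2-1)$. We can therefore pad $D^\bd$ so that the $\nu$th element of $D^\bq$ lands in position $\nu t$, and then do the same for each $S^\bd_c$.
\end{proof}

\section{A Ramsey theorem for sequences of creatures}\label{S.Ramsey}

In this section all creatures of level $m$ have the same set of cells $u(m)$. For $k\le n$, a \emph{$(k,n)$-sample} is a sequence $Q=(Q(m):m\ge n)$ of creatures with $\hgt(Q(m))=kb_m$. These samples form a compact metrizable space $X_{k,n}$. For a sequence $r$ of creatures and $l\ge n$, let
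\[
X_{k,n}(r,l)=\{Q\in X_{k,n}:Q(m)\le r(m)\text{ for all }m\ge l\},
\]
and let $X_{k,n}(r)=X_{k,n}(r,n)$. Call $r$ \emph{large} if $\hgt(r(m))/b_m\to\infty$, and write $r'\le^*r$ if $r'(m)\le r(m)$ for almost all $m$. By diagonalization, every $\le^*$-decreasing sequence of large sequences has a large lower bound.

The following is a higher-dimensional relative of the parametrized partition theorem of Di Prisco, Llopis and Todorcevic \cite{DLT}; see also \cite{Do}.

\begin{prop}\label{P.Ramsey}
Suppose that $r$ is large and $I\subseteq\bbN$ is infinite. Fix countably many Borel sets $B$ and countably many sequences $(B_i:i\in I)$ of Borel sets, each in some $X_{k,n}$. There are a large $r'$, with $r'(m)\le r(m)$ for all $m$, and an infinite $I'\subseteq I$ such that each $B$ is relatively clopen in $X_{k,n}(r')$ and each sequence $(B_i\cap X_{k,n}(r'):i\in I')$ is eventually constant.
\end{prop}

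Fix $k$ and $n$. A set $B\subseteq X_{k,n}$ is \emph{$l$-trivial on $r$} if, for $Q\in X_{k,n}(r,l)$, membership in $B$ depends only on the restriction of $Q$ to the levels below $l$. The set of restrictions that give membership is the \emph{trace} of $B$. There are at most $b_l$ possible traces.

If $B$ is $(l+1)$-trivial on $r$, then Lemma~\ref{L.big} makes it $l$-trivial at the cost of lowering the height of $r(l)$ by one. The same subcreature of $r(l)$ works for all sets with the same trace.

Fix clopen sets $B_i\subseteq X_{k,n}$, for $i\in\bbN$. Call $(r,v,l,I)$ \emph{admissible} if $l\ge n$, $I$ is infinite, $kb_m\le v(m)<\hgt(r(m))$ for $m\ge l$, and
\[
(\hgt(r(m))-v(m))/b_m\to\infty.
\]
Let $\cF(r,v,l,I)$ consist of the sets $F\subseteq I$ for which there are $r'(m)\le r(m)$ of height at least $v(m)$, for $m\ge l$, such that $B_i$ is $l$-trivial on $r'$ for all $i\in F$.

\begin{lemma}\label{L.rank}
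If $(r,v,l,I)$ is admissible, then $\cF(r,v,l,I)$ has an infinite member.
\end{lemma}

\begin{proof}
These families are hereditary and, by compactness, closed. One without infinite members is therefore well-founded under reverse inclusion. By its rank we mean the rank of $\emptyset$. Assume that the lemma fails, and choose a counterexample $\cF=\cF(r,v,l,I)$ of least rank $\alpha$. A clopen set is $l'$-trivial for large $l'$, so $\cF$ contains all singletons from $I$ and $\alpha\ge1$.

Let $g(m)=\hgt(r(m))-v(m)$. Choose $l'\ge l$ such that, with $b=b_{l'}$, we have $g(m)\ge b+1$ for all $m\ge l'$. Let $\cG=\cF(r,v,l',I)$.

Split a member of $\cG$ according to the traces at $l'$. Each of the at most $b$ pieces belongs to $\cF$, since we can lower the levels $l'-1,\dots,l$ by one. Hence $\cG$ has no infinite member. To $F\in\cG$ assign the largest natural sum of the $\cF$-ranks of the pieces, over all partitions of $F$ into $b$ (possibly empty) members of $\cF$. This ordinal strictly decreases when $F$ increases. The rank of $\cG$ is therefore at most the natural sum of $b$ copies of $\alpha$. By comparing the leading coefficients in Cantor normal form, that sum is less than $\alpha\cdot(b+1)$.

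Let $v_s=v+s\lfloor g/(b+1)\rfloor$. We prove the following by induction on $s\le b+1$. If $r'(m)\le r(m)$ has height at least $v_s(m)$ for all $m\ge l'$, and $I'\subseteq I$ is infinite, then $\cF(r',v,l',I')$ has rank at least $\alpha\cdot s$.

In the step from $s$ to $s+1$, the quadruple $(r',v_s,l',I')$ is admissible and its family is included in $\cG$. That family has rank at least $\alpha$, by minimality. If $F$ belongs to it, with witness $r''$, apply the induction hypothesis to $r''$ and $I'\setminus F$. This shows that $F$ has rank at least $\alpha\cdot s$ in $\cF(r',v,l',I')$. Hence $\emptyset$ has rank at least $\alpha\cdot s+\alpha$ there.

For $s=b+1$ we conclude that $\cG$ has rank at least $\alpha\cdot(b+1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.Ramsey}]
Say that $B$ is \emph{clopen along $r$} if it is relatively clopen in $X_{k,n}(r,l)$ for every $l$. Say that $(B_i)$ \emph{converges along $(r,I)$} if, for every $l$, the sequence $(B_i\cap X_{k,n}(r,l):i\in I)$ is eventually constant. Both properties persist when $r$ and $I$ are shrunk modulo finite.

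Suppose first that every $B_i$ is clopen along $r_0=r$, and let $I_0=I$. At step $\nu\ge1$ choose $l_\nu$, larger than $n$ and the previous choices, such that $\hgt(r_{\nu-1}(m))\ge2(k+\nu)b_m$ for $m\ge l_\nu$. On $X_{k,n}(r_{\nu-1},l_\nu)$ each $B_i$ agrees with a clopen set. Apply Lemma~\ref{L.rank} to these sets, allowing the heights from $l_\nu$ on to be halved. After making the traces equal, we obtain a large $r_\nu$, unchanged below $l_\nu$, and an infinite $I_\nu\subseteq I_{\nu-1}$ such that the sets $B_i\cap X_{k,n}(r_\nu,l_\nu)$, for $i\in I_\nu$, coincide. The limit of the $r_\nu$ is large, and $(B_i)$ converges along this limit and a pseudo-intersection of the $I_\nu$.

Now consider the sets $B$ such that every large $r$ has a large $r'\le^*r$ along which $B$ is clopen. They form an algebra that contains the clopen sets. This algebra is closed under increasing countable unions: first make all terms clopen, and then make the sequence converge. It therefore contains all Borel sets. Treat the given sets and sequences one at a time, diagonalize, and change finitely many terms of the resulting sequence.
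\end{proof}

\section{The forcing}\label{S.forcing}

\subsection{Bodies}
A \emph{body} $p$ consists of a sequence of creatures $p(m)$, for $m\in\bbN$, whose norms tend to infinity, together with an assignment of one face to each of countably many other cells. The cells of the creatures are \emph{active}, the other assigned cells are \emph{frozen}, and $\dom(p)$ is the set of cells of either kind. Let $[p]$ be the set of $x\in\prod_cF_c$ that take the assigned value at each frozen cell and a value in $S_c$ at each active cell. Write $q\le p$ if $\dom(q)\supseteq\dom(p)$, $[q]\subseteq[p]$, and $q(m)\le p(m)$ for almost all $m$. In particular, only finitely many active cells of $p$ can be frozen in $q$.

A \emph{stem} of $p$ at level $l$ is a choice $s$ of a point of $p(m)$ for each $m<l$. There are at most $b_l$ of them. The body $p\wedge s$ is obtained by freezing these cells according to $s$. The spaces $X_{k,n}(p)$ are formed using the active cells of $p$.

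\subsection{Arrays and patterns}
A \emph{table} consists of a finite set $w$ of cells, its \emph{window}, and a function $\prod_{c\in w}F_c\to\bbN$. An \emph{array} is a sequence $f=(f_j:j\in\bbN)$ of locally constant maps from $K$ into the set of tables. We call $j$ the \emph{time}, and say that $f$ \emph{reads} the cells in its windows. Evaluating the tables at $x\in\prod_cF_c$ gives $f[x]\in C(K,\bbN)^\bbN$. An array is \emph{constant} if it reads no cells and $f_j$ does not depend on $j$.

An \emph{index} is a pair $\iota=(a,\lambda)$, where $a\subseteq\bbN$ and $\lambda=(\lambda_\nu:\nu\in\bbN)$ is an injective sequence of cells. The cell $\lambda_\nu$ has the \emph{label} $\nu$. Each index will be responsible for one isomorphism. A \emph{marker} is either the singleton of a cell or, for some $J\in\cJ$, the set of all cells whose class belongs to $J$.

Fix an index $\iota$, a finite sequence $\Gamma$ of markers, and a $(k,n)$-sample $Q$. Put $Q_c=S_c^{Q(m)}$ for cells of level $m\ge n$, and $Q_c=F_c$ for cells of smaller level. We always assume that $Q_c$ is defined for the cells under discussion, including the labelled ones.

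\begin{definition}
The \emph{pattern} of a tuple of tables, relative to $\iota$, $\Gamma$ and $Q$, is the isomorphism type of the following finite structure. Its elements, called \emph{dice}, are the cells in the union of the windows. The structure records:
\begin{enumerate}
\item for each die $c$, its level, the number $|Q_c|$, and which windows contain it;
\item the label of each labelled die, and which terms of $\Gamma$ contain each unlabelled die;
\item the restriction of each table to the product of the sets $Q_c$, where $Q_c$ is identified with $\{0,\dots,|Q_c|-1\}$ in increasing order.
\end{enumerate}
The \emph{oracle} $o(Q)$ is a real coding $a$, the sequence $(D^{Q(m)}:m\ge n)$, and, for each $\nu$, the level of $\lambda_\nu$ and the set $Q_{\lambda_\nu}$.
\end{definition}

Patterns are coded by natural numbers. A \emph{formula} is an arithmetical formula $\theta(\pi,o)$ with a number variable $\pi$ and a set variable $o$. For a tuple $\bar f$ of arrays, let $B_j(\theta,\bar f)$ be the set of samples $Q$ such that $\theta(\pi,o(Q))$ is true for the pattern $\pi$ of $\bar f_j(z)$, for every $z\in K$. This set is Borel. We say that $\theta$ \emph{holds for $\bar f$ at $Q$ along $I$} if $Q\in B_j(\theta,\bar f)$ for almost all $j\in I$.

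\begin{definition}
A condition in $\bbP$ is a triple $(p,I,\Phi)$, where $p$ is a body, $I\subseteq\bbN$ is infinite, and $\Phi$ assigns to each of countably many indices $\iota$ a countable set $\Phi^\iota$ of pairs of arrays. We require the following.
\begin{enumerate}
\item[(C1)] For each of these arrays, the cells it reads belong to $\dom(p)$ and almost all of them are active. The same holds for the labelled cells of each index.
\item[(C2)] Each $\Phi^\iota$ contains $(f,f)$ for every constant array $f$.
\item[(C3)] Fix $\iota$, a tuple $(\bar f,\bar f')$ of pairs from $\Phi^\iota$, and $k$. For all sufficiently large $n$, and all $\Gamma$, $\theta$ and $Q\in X_{k,n}(p)$, if $\theta$ holds for $\bar f$ at $Q$ along $\bbN$, then it holds for $\bar f'$ at $Q$ along $I$. If it does not, then $Q\notin B_i(\theta,\bar f')$ for almost all $i\in I$.
\end{enumerate}
We let $(q,I',\Phi')\le(p,I,\Phi)$ if $q\le p$, $I'\subseteq^*I$, and $\Phi'^\iota\supseteq\Phi^\iota$ for all $\iota\in\dom(\Phi)$.
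\end{definition}

Requirement (C3) depends only on the creatures $p(m)$ for large $m$, and it persists when $p$ or $I$ is strengthened. Consequently a decreasing sequence of conditions has a lower bound whenever its bodies do: take a pseudo-intersection of the sets $I$ and the union of the $\Phi$'s. An operation on bodies is applied to a condition by leaving $I$ and $\Phi$ unchanged. Since any cell can be frozen, a generic filter determines a point $x\in\prod_cF_c$ that lies in $[p]$ for each of its bodies $p$.

\subsection{Properness}
Let $\cD\subseteq\bbP$ be dense and open. Let $\cD^*$ be the set of conditions for which there is a level such that freezing any stem at that level gives a condition in $\cD$. The set $\cD^*$ is open.

\begin{lemma}\label{L.pure}
Suppose that a condition has body $p$ and $\nor(p(m))\ge k+2$ for $m\ge n$. It has an extension in $\cD^*$ whose body $q$ satisfies $q(m)=p(m)$ for $m<n$, and $q(m)\le p(m)$ and $\nor(q(m))\ge k$ for $m\ge n$.
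\end{lemma}

\begin{proof}
For a creature $\bc$ of height $h\ge1$, let $D^-$ and $D^+$ consist of the $\tau_m(h-1)$ smallest and the $\tau_m(h-1)$ largest elements of $D^\bc$, respectively. These sets are disjoint. Let $\bc^+$ be obtained from $\bc$ by replacing $D^\bc$ with $D^+$.

We strengthen the condition in stages $e=0,1,\dots$. At stage $e$ choose a level $l_e$ from which on the current norms are at least $k+e+2$, with $l_0=n$ and $l_{e+1}>l_e$. Treat the stems $s$ at level $l_e$ one at a time. If $r$ is the current body, ask whether the current condition has an extension in $\cD^*$ whose body $q$ satisfies
\[
q\le r\wedge s\quad\text{and}\quad q(m)\le r(m)^+\text{ for all }m\ge l_e.
\]
If not, replace $r(m)$ with $r(m)^+$ for all $m\ge l_e$.

If so, choose $m^*\ge l_e$ from which on the norms of $q$ are at least $k+e+2$. Keep $r(m)$ for $m<l_e$, and use $q(m)$ for $m\ge m^*$. For $l_e\le m<m^*$, use a subcreature of $r(m)$ whose first component is $D^-$ and whose sets of faces are included in those of $q(m)$. This is possible because $\max D^-<\max D^{q(m)}$. Freeze the remaining cells of $\dom(q)$ consistently with $[q]$, and take $I$ and $\Phi$ from the extension. The result is a condition that extends the current one. Freezing $s$ in it gives a condition below the chosen extension, and hence in $\cD^*$.

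There are at most $b_{l_e}$ steps in stage $e$, so at its end the norms from $l_e$ on are at least $k+e+1$. The construction therefore has a limit condition, with body $p^*$. Call a stem of $p^*$ \emph{good} if freezing it gives a condition in $\cD^*$.

For each $e$, apply Lemma~\ref{L.big} to the levels $l_e-1,\dots,n$ of $p^*$. This gives a body $p^e$ such that goodness of its stems at level $l_e$ depends only on their restrictions to level $n$. Let $H_e$ be the set of restrictions of the good ones. Along a subsequence, $H_e$ has a constant value $H$ and $p^e$ converges, level by level, to a body $p^\infty\le p^*$.

We claim that every stem $s_0$ at level $n$ belongs to $H$. Choose a condition in $\cD$ below the limit condition, with body $q\le p^\infty\wedge s_0$. Choose $e$ such that $q(m)\le p^\infty(m)$ for $m\ge l_e$. After further freezing, $q\le p^\infty\wedge s$ for a stem $s\supseteq s_0$ at level $l_e$. The answer for $s$ at stage $e$ was positive, since otherwise this condition would have witnessed a positive answer. Thus $s$ and all of its extensions are good. As $s$ is a stem of almost all $p^{e'}$ in the subsequence, $s_0\in H$.

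Any $p^e$ in the subsequence now gives the required condition.
\end{proof}

\begin{lemma}\label{L.proper}
$\bbP$ is proper. If $\dot y$ names a sequence of ground-model elements, then densely many conditions force each $\dot y(j)$ to be a specified function of the values of $\dot x$ on finitely many active cells.
\end{lemma}

\begin{proof}
Given dense open sets $\cD_k$, for $k\in\bbN$, apply Lemma~\ref{L.pure} successively to $\cD_k$ and $k$, with increasing $n$. The bodies converge, so the conditions have a lower bound that belongs to every $\cD_k^*$. Letting $\cD_k$ consist of the conditions that decide $\dot y(k)$ proves the second assertion. For the first, enumerate the dense open sets in a countable elementary submodel $M$ and make each step in $M$. For every $k$, a finite subset of $\cD_k\cap M$ is then predense below the limit.
\end{proof}

\subsection{The chain condition}

\begin{lemma}\label{L.cc}
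CH implies that $\bbP$ is $\aleph_2$-cc.
\end{lemma}

\begin{proof}
Given $\aleph_2$ conditions, choose for each a member of $\cJ$ that contains the classes of its cells. By CH and the $\Delta$-system lemma we can find two of them, $(p,I,\Phi)$ and $(p',I,\Phi')$, with associated sets $J$ and $J'$, and a bijection $\phi\colon J\to J'$ with the following properties. It fixes $J\cap J'$ pointwise, sends the traces of $\cJ$ on $J$ onto those on $J'$, and, acting on the classes of cells, sends the first condition to the second.

For large $m$ let $h=\hgt(p(m))$ and $\bd=p(m)\dn(h-1)$. Choose $D\subseteq D^\bd\setminus\{\max D^\bd\}$ of size $\tau_m(h-2)$. In each $S^\bd_c$ choose sets $S^0_c$ and $S^1_c$ of size $\sigma_m(\max D)$ such that $\max S^0_c<\min S^1_c$. Let $q(m)$ have the first component $D$, assign $S^0_c$ to $c$, and assign $S^1_c$ to $\phi(c)$ when $\phi(c)\ne c$. Freeze all cells at the finitely many remaining levels, compatibly with both bodies, and retain the frozen cells of both. Then $q\le p,p'$.

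It remains to verify (C3) for $q$, $I$, and the indexwise union of $\Phi$ and $\Phi'$. Only an index that occurs in both needs attention. Its labelled cells are fixed by $\phi$. It suffices to consider tuples $(\bar f,\phi\bar f)$ and $(\bar f',\phi\bar f')$, where $(\bar f,\bar f')$ comes from $\Phi^\iota$.

Fix $k$, a large $n$, markers $\Gamma$, and $Q\in X_{k,n}(q)$. Lemma~\ref{L.pad}(2) gives $\tilde Q\in X_{k+1,n}(p)$ such that $D^{Q(m)}$ is an initial segment of $D^{\tilde Q(m)}$ and $Q_c\cup Q_{\phi(c)}$ is an initial segment of $\tilde Q_c$. Let $\tilde\Gamma$ list the markers in $\Gamma$, markers that represent their $\phi$-preimages on $\dom(p)$, and the marker of $J'$. The last one identifies the unlabelled cells fixed by $\phi$.

Now $o(Q)$ is computable from $o(\tilde Q)$. For any tuple $\bar t$ of tables in question, the pattern of $(\bar t,\phi\bar t)$ relative to $\Gamma$ and $Q$ is computable from $o(\tilde Q)$ and the pattern of $\bar t$ relative to $\tilde\Gamma$ and $\tilde Q$. Indeed, one duplicates the dice moved by $\phi$ and, at levels $m\ge n$, restricts the two copies to the first and second blocks of $\sigma_m(\max D^{Q(m)})$ faces; fixed dice are restricted to the first block. The rule is the same for $\bar f$ and $\bar f'$. So (C3) for $Q$ follows from (C3) for $\tilde Q$.
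\end{proof}

\section{Going back and forth}\label{S.extension}

\begin{prop}\label{P.extend}
Suppose that $(p,I,\Phi)\in\bbP$, $\iota\in\dom(\Phi)$, and $g$ is an array that reads only active cells of $p$. Some extension of this condition contains a pair $(g,\hat g)$ at $\iota$, and some extension contains a pair $(\hat g,g)$ at $\iota$.
\end{prop}

\begin{proof}
We prove both assertions at once. Times on the left side of a pair range over $\bbN$, and times on the right side range over $I$. Call the side on which $g$ is to appear the \emph{source}, and the other side the \emph{target}. Enumerate the pairs in $\Phi^\iota$, writing $f^\nu$ for the source array and $\hat f^\nu$ for the target array, for $\nu\ge1$.

Let $\Xi$ be the set of classes of cells in $\dom(p)$. Every cell that we add will have its class in $\Xi$ and will be read at only finitely many times. It therefore suffices to consider singletons from $\dom(p)$ and one marker for each trace of $\cJ$ on $\Xi$. There are only countably many of these.

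\smallskip\noindent\emph{Step 1: Uniformity.}
Apply Proposition~\ref{P.Ramsey} for all $k,n,\Gamma,\theta$ and all tuples of the given arrays that lie on one side, counting $g$ as a source array. Make the sets $B_j(\theta,\bar f)$, their tail intersections, and the unions of these intersections clopen. Do the same for the sets $\{Q:\theta(\pi,o(Q))\}$, for each fixed $\pi$. On the right side, make the sequences $(B_i(\theta,\bar f))$ eventually constant. Rename the resulting body and set as $p$ and $I$.

The set $T\subseteq X_{k,n}(p)$ on which $\theta$ holds for $\bar f$ is now clopen. Compactness gives the following.
\begin{enumerate}
\item[(U1)] $T\subseteq B_j(\theta,\bar f)$ at all sufficiently large times $j$.
\item[(U2)] For each $j_0$ there is $j_1$ such that every $Q\in X_{k,n}(p)\setminus T$ is outside $B_j(\theta,\bar f)$ at some time $j\in[j_0,j_1)$. On the right side, $B_j(\theta,\bar f)\cap X_{k,n}(p)=T$ at all sufficiently large times.
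\item[(U3)] For fixed $\pi$, the truth of $\theta(\pi,o(Q))$ on $X_{k,n}(p)$ depends on finitely many levels of $Q$.
\end{enumerate}

A \emph{demand} is a tuple $\rho=(r,k,n,\Gamma,\theta)$ such that $n\ge k$ and all cells of level at least $n$ that are labelled, or read by $f^\nu$ or $\hat f^\nu$ with $\nu\le r$, are active. Let $T_\rho\subseteq X_{k,n}(p)$ be the set on which $\theta$ holds for $(f^1,\dots,f^r,g)$. Enumerate the demands as $\rho_e$, for $e\ge1$, so that $r,k\le e$ in $\rho_e$.

It suffices to find $q\le p$ and $\hat g$ that satisfy (C1) and have the following property for every demand and every $Q\in X_{k,n}(q)$. We identify $Q$ with its restriction to the old cells when appropriate.
\begin{enumerate}
\item[$(*)$] $\theta$ holds for $(\hat f^1,\dots,\hat f^r,\hat g)$ at $Q$ if and only if $Q\in T_\rho$. If the target is the right side and $Q\notin T_\rho$, then $Q\notin B_i(\theta,(\hat f^1,\dots,\hat f^r,\hat g))$ at almost all times $i$.
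\end{enumerate}
Together with (U2), this gives (C3).

\smallskip\noindent\emph{Step 2: Transferring finitely many demands.}
Fix $e\ge1$. Let $y_e$ be the total number of markers in $\rho_1,\dots,\rho_e$, and let $\delta_e=1/(3e2^{y_e})$. Suppose that $n_e$ is large enough for the following to hold.
\begin{itemize}
\item It exceeds the numbers $n$ and the levels of the singleton markers in $\rho_1,\dots,\rho_e$, and each $T_{\rho_1},\dots,T_{\rho_e}$ depends only on the levels below $n_e$.
\item Requirement (C3) applies to the first $e$ pairs with $k=e+2$ and $n=n_e$. In particular, the relevant cells from level $n_e$ on are active.
\item For $m\ge n_e$, the creature $p(m)$ has at most $\delta_em$ cells and height at least $(e+2)b_m+2$.
\end{itemize}
Let $\Gamma_e$ list the markers in $\rho_1,\dots,\rho_e$ and the singletons of all cells of level below $n_e$ read by $g$ or by the first $e$ pairs. A \emph{master} is a sample $P\in X_{e+2,n_e}(p)$. Patterns relative to a master will use $\Gamma_e$.

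For a pattern $\pi$ of $e+1$ tables, let $\pi^-$ be the pattern of its first $e$ tables. We only use $\pi$ for which $\pi^-$ is a pattern of the first $e$ source or target arrays. A die of $\pi$ is \emph{free} if it is unlabelled, has level at least $n_e$, and belongs only to the last window. Its \emph{zone} is the set of markers that contain it. A zone is \emph{available} if it is the zone of a cell of level at least $n_e$ whose class is in $\Xi$. There are at most $2^{y_e}$ available zones.

Let $\rho=(r,k,n,\Gamma,\theta)$ be one of $\rho_1,\dots,\rho_e$. A \emph{root} for $\rho$ is the restriction $\beta$ of some $Q\in X_{k,n}(p)$ to the levels below $n_e$. It is \emph{accepted} if $Q\in T_\rho$, and \emph{rejected} otherwise. A \emph{selection} from $(\pi,o(P))$ consists of a root and, for each $m\ge n_e$, the following choices:
\begin{itemize}
\item a set $E\subseteq D^{P(m)}$ of size $\tau_m(kb_m)$;
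\item $\sigma_m(\max E)$ of the faces of each die of $\pi$, and of each labelled cell of $P$, at level $m$.
\end{itemize}
The selection is \emph{standard at $m$} if these choices are the ones made by $\dn kb_m$.

A selection determines a pattern $\pi'$ and an oracle $o'$. To obtain them, retain the first $r$ tables and the last one, retain the markers in $\Gamma$, and restrict to the selected faces. The root can be applied because dice below level $n_e$ are identified by their labels or singleton markers. Note that $o'=o(Q')$ for some $Q'\in X_{k,n}(p)$.

Let $\Theta(\pi,o(P))$ assert the following.
\begin{enumerate}
\item[(i)] Each die has the number of faces prescribed by $P$ for its level. No two dice share a label or a singleton marker, and labels occur at their correct levels. Every unlabelled die of the last window below level $n_e$ has the level and markers of an unlabelled cell read by $g$. At each level $m$ there are at most $\delta_em$ free dice, and their zones are available.
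\item[(ii)] For each of $\rho_1,\dots,\rho_e$, every selection that has an accepted root and is standard at almost all levels satisfies $\theta(\pi',o')$.
\end{enumerate}
This is an arithmetical formula, since the finitely many roots and markers can be written into it. Define formulas
\begin{align*}
\alpha(\pi_0,o)&:\quad\exists\pi\,\bigl(\pi^-=\pi_0\wedge\Theta(\pi,o)\bigr),\\
\gamma_{\rho,\beta}(\pi_0,o)&:\quad\forall\pi\,\bigl(\pi^-=\pi_0\wedge\Theta(\pi,o)\rightarrow\theta(\pi',o')\bigr).
\end{align*}
In the second formula $\beta$ is a rejected root for $\rho\in\{\rho_1,\dots,\rho_e\}$, and $(\pi',o')$ comes from the everywhere standard selection with root $\beta$.

\begin{claim}
At every master, $\alpha$ holds for $(\hat f^1,\dots,\hat f^e)$ and none of the formulas $\gamma_{\rho,\beta}$ does.
\end{claim}

\begin{proof}
By (C3) it suffices to prove this for $(f^1,\dots,f^e)$. Fix a master $P$ and consider a pattern $\pi$ of $(f^1,\dots,f^e,g)$ at a large source time. It satisfies (i). Every selection from it with an accepted root is induced by a sample in $T_\rho$, so (U1) gives (ii). Hence $\alpha$ holds.

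If $\beta$ is rejected, the sample consisting of $\beta$ followed by the creatures $P(m)\dn kb_m$ is outside $T_\rho$. At infinitely many source times, one of these patterns $\pi$ therefore refutes $\gamma_{\rho,\beta}$.
\end{proof}

\smallskip\noindent\emph{Step 3: Choosing the stages.}
We choose increasing sequences $(n_e)$ and $(j_e)$, and finite sets $\Pi_e$ of patterns, in the order $n_1,j_1,n_2,j_2,\Pi_1,n_3,j_3,\Pi_2,\dots$. The target times in $[j_e,j_{e+1})$ form \emph{stage $e$}. By the Claim, (U1) and (U2), we can arrange the following for the formulas associated with $e$ and for every master.
\begin{enumerate}
\item[(a)] At every time of stage $e$ and every $z\in K$, the pattern of $(\hat f^1,\dots,\hat f^e)$ satisfies $\alpha$.
\item[(b)] Each $\gamma_{\rho,\beta}$ is refuted at some time of stage $e$ and some $z\in K$. If the target is the right side, it is refuted at every time of stage $e$.
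\end{enumerate}
The set of masters for which a given $\pi$ is a witness in (a) or (b), at a given time, is clopen by (U3). By compactness all required witnesses can be taken from a finite set $\Pi_e$.

In addition to the requirements of Step 2, let $n_{e+2}$ exceed the levels of all dice in $\Pi_e$. Using (U3), also arrange the following.
\begin{enumerate}
\item[(c)] For each of $\rho_1,\dots,\rho_e$, and each of the finitely many $\pi'$ selected from members of $\Pi_e$, the truth of $\theta(\pi',o(Q))$ on $X_{k,n}(p)$ depends only on the levels below $n_{e+2}$.
\end{enumerate}

\smallskip\noindent\emph{Step 4: Defining $q$ and $\hat g$.}
For each $e$, each $m\in[n_e,n_{e+2})$, and each zone available at stage $e$, choose $\lfloor\delta_em\rfloor$ cells of level $m$ in that zone. Choose them outside $\dom(p)$, with classes in $\Xi$, and all distinct. The coordinate $\omega_1$ provides enough room. These are the \emph{fresh cells of stage $e$}.

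Add the fresh cells to the creatures of $p$, with arbitrary sets of faces of the correct size, to obtain $p^+$. A level in $[n_e,n_{e+1})$ now has at most $m/\max\{1,e-1\}$ active cells. Let
\[
q(m)=p^+(m)\dn eb_m\qquad\text{for }m\in[n_e,n_{e+1}),
\]
and keep $p(m)$ for $m<n_1$ and the frozen cells of $p$. Then $q$ is a body and $q\le p$.

From now on masters are taken in $X_{e+2,n_e}(p^+)$. Call a master $P$ \emph{fitting} if $q(m)\le P(m)$ for $m\in[n_e,n_{e+2})$. Fitting masters exist by Lemma~\ref{L.pad}(1).

Fix a time $i$ of stage $e$ and a value $\bar t$ of $(\hat f^1_i,\dots,\hat f^e_i)$. Consider a fitting master $P$ and a pattern $\pi\in\Pi_e$ such that $\Theta(\pi,o(P))$ is true and $\pi^-$ is the pattern of $\bar t$ relative to $P$. There is a table $t$ such that $(\bar t,t)$ has pattern $\pi$ relative to $P$. To construct it, identify the dice of $\pi^-$ with the cells of $\bar t$, and the other non-free dice with the cells specified by their labels or singleton markers. Identify the free dice with distinct fresh cells of stage $e$ of the same levels and zones; (i) guarantees that there are enough of them. Copy the last function of $\pi$ onto the faces of $P$, and extend it by zero.

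Choose $t$ depending only on $\bar t$, $\pi$, and the part of $P$ below $n_{e+2}$. This gives a finite set of tables, which is nonempty by (a). The set on which $(\hat f^1_i,\dots,\hat f^e_i)$ equals $\bar t$ is a nonempty clopen subset of $K$. We can therefore let $\hat g_i$ be locally constant on it and take \emph{all} of these tables, and no others, as values. At times outside the stages use a table with empty window. Every cell read by $\hat g$ is active in $q$ or labelled, so (C1) holds.

\smallskip\noindent\emph{Step 5: Verifying $(*)$.}
Fix a demand $\rho$ and $Q\in X_{k,n}(q)$. Let $e$ be large enough that $\rho$ is among $\rho_1,\dots,\rho_e$, and let $\beta$ be the root determined by $Q$.

Suppose that $t$ was chosen for $\bar t$, $P$ and $\pi$. Since $P$ is fitting, there is a selection with root $\beta$ that follows $Q$ on $[n_e,n_{e+2})$ and is standard afterwards. Its pattern $\pi'$ is exactly the pattern of $(t_1,\dots,t_r,t)$ relative to $\Gamma$ and $Q$. By (c),
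\begin{equation}\label{E.oracle}
\theta(\pi',o')\iff\theta(\pi',o(Q)).
\end{equation}

If $Q\in T_\rho$, then $\beta$ is accepted. By (ii) and \eqref{E.oracle}, $\theta$ is true for the patterns of $(\hat f^1,\dots,\hat f^r,\hat g)$ at every time of stage $e$ and every point of $K$.

If $Q\notin T_\rho$, use Lemma~\ref{L.pad}(1) to choose a fitting master $P$ such that $P(m)\dn kb_m=Q(m)$ for $m\in[n_e,n_{e+2})$. For this master the selection above is everywhere standard. By (b), at some time of stage $e$ there are $\bar t$ and $\pi\in\Pi_e$ that refute $\gamma_{\rho,\beta}$. If the target is the right side, this happens at every time of the stage. The corresponding table is a value of $\hat g$, and \eqref{E.oracle} shows that $\theta$ is false there.

These conclusions hold for all large $e$, which proves $(*)$.
\end{proof}

\section{Proofs of Theorem~\ref{T.main} and Theorem~\ref{T.products}}\label{S.proofs}

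Let $G\subseteq\bbP$ be generic and let $x$ be its generic point. Let $\cU$ be the filter generated by the cofinite sets and the sets $I$ that occur in $G$. For $Z\subseteq\bbN^r$, a tuple in $C(K,\bbN)$ satisfies $Z$ if its range is included in $Z$.

\begin{lemma}\label{L.iso}
In $V[G]$, $\cU$ is an ultrafilter. For every real $y$ there is a bijection
\[
\textstyle\Psi\colon\prod_{\Fin}C(K,\bbN)\to\prod_\cU C(K,\bbN)
\]
that fixes the diagonal copy of $C(K,\bbN)$ and preserves, in both directions, every relation arithmetical in $y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L.proper}, densely many conditions force $y$ to be computable from $a$ and $x\circ\lambda$, where $a$ is a ground-model real and $\lambda$ enumerates their active cells. We may assume that there are infinitely many active cells. If $\iota=(a,\lambda)$ does not occur in such a condition, we can add it with just the pairs required by (C2), for which (C3) is trivial. Thus some such $\iota$ occurs in $G$. Let $\Phi_G$ be the union of the sets $\Phi^\iota$ in $G$.

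By Lemma~\ref{L.proper}, Proposition~\ref{P.extend} and genericity, every element of $C(K,\bbN)^\bbN$ in $V[G]$ is $f[x]$ for some pair $(f,f')\in\Phi_G$, and is also $f'[x]$ for some such pair.

Fix a tuple $(\bar f,\bar f')$ from $\Phi_G$ and a relation $Z$ arithmetical in $y$. By density, there is $(p,I,\Phi)\in G$ containing this tuple such that $x$ restricts to a point of $p(m)\dn(\hgt(p(m))-1)$ for almost all $m$. For large $n$, Lemma~\ref{L.pad}(2) gives $Q\in X_{0,n}(p)$, in $V[G]$, such that $x(c)=\min Q_c$ for all active cells of level at least $n$.

Let $\Gamma$ list the singletons of the cells below level $n$ that the tuple reads. Using finitely many values of $x$ as parameters, we can compute $y$ from $o(Q)$, and the values of the tables at $x$ from their pattern. Membership of these values in $Z$ is therefore expressed by one formula $\theta$, on both sides.

For fixed $k,n,\Gamma,\theta$ and a fixed tuple, (C3) is a $\boldsymbol\Pi^1_1$ statement. It remains true in $V[G]$, and hence applies to $Q$. Consequently, if $\bar f[x]$ satisfies $Z$ at almost all times, then $\bar f'[x]$ satisfies $Z$ at almost all times in $I$. Otherwise $\bar f'[x]$ fails to satisfy $Z$ at almost all times in $I$.

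Applying this when $f'[x]$ is the characteristic function of a subset of $\bbN$, constant on $K$ at each time, shows that $\cU$ is an ultrafilter. Applying it to equality shows that $f[x]\mapsto f'[x]$ induces a bijection $\Psi$. This bijection preserves the required relations, and it fixes the diagonal by (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
By Lemmas~\ref{L.proper} and~\ref{L.cc}, $\bbP$ is proper and $\aleph_2$-cc, so it preserves cardinals. Every real is the value at $x$ of one of $\kappa^{\aleph_0}=\kappa$ ground-model arrays. Thus $\fc\le\kappa$.

For each $\eta<\kappa$ and each condition, we can choose an unused $\zeta<\omega_1$ and activate almost all cells $(\eta,\zeta,m)$. By genericity, some condition in $G$ has such an active column, for some $\zeta=\zeta_\eta$. Two different active columns can be frozen to different values at a large level. The reals $m\mapsto x(\eta,\zeta_\eta,m)$ are therefore distinct, and $\fc=\kappa$.

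If $A$ is countable, assume that its universe is a subset of $\bbN$ and let $y$ code its universe, its relations, and the graphs of its operations. The map $\Psi$ of Lemma~\ref{L.iso} restricts to the required isomorphism.

If $A$ is separable, enumerate a countable dense subset of each sort. Every element of the reduced power or the ultrapower of $C(K,A)$ is represented by a sequence of locally constant functions into the appropriate dense set. Let $y$ code the sorts and the relations $\varphi(\bar a)\le s$ on these dense sets, for atomic $\varphi$ and rational $s$. If $\Psi(\bar f)=\bar f'$, then
\[
\limsup_j\max_{z\in K}\varphi(\bar f_j(z))=\lim_{i\to\cU}\max_{z\in K}\varphi(\bar f'_i(z)).
\]
This includes the metric. Hence $\Psi$ induces a surjective isometry that preserves all atomic formulas. It fixes a dense subset of the diagonal, and thus the whole diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.products}]
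Let $y$ code all the $A_n$, as in the previous proof. Let $d_j$ be the function on $K$ with constant value $j$, and let $(d'_i)$ represent $\Psi((d_j))$. Apply the preservation of relations with $(d_j)$ as an additional parameter. It shows that $\Psi$ induces an isomorphism of $\prod_{\Fin}C(K,A_n)$ with the ultraproduct of the structures
\[
\textstyle\prod_{n\in T_i}C\bigl((d'_i)^{-1}(n),A_n\bigr),
\]
where $T_i$ is the range of $d'_i$. Each $(d'_i)^{-1}(n)$ is a nonempty clopen subset of $K$, and is therefore homeomorphic to $K$.
\end{proof}

\section{Concluding remarks and questions}\label{S.concluding}

The ultrafilter in Theorem~\ref{T.main} cannot be arbitrary. When CH fails, a countable structure with unstable theory has $2^\fc$ nonisomorphic ultrapowers over $\bbN$ (\cite{FS1}).

The Cantor space is essential to Step 4 of the proof of Proposition~\ref{P.extend}, where one coordinate accommodates all witnesses at once. The argument gives no substitute for this when the coordinates of the reduced power are indecomposable. In particular, we have not settled the following.

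\begin{quest}
If $\mathcal P(\bbN)/\Fin$ is isomorphic to an ultrapower of the countable atomless Boolean algebra over $\bbN$, does CH follow?
\end{quest}

By Lemma~\ref{L.proper}, every function in $\bbN^\bbN$ in our model is bounded by one from the ground model. The dominating number $\mathfrak d$ is therefore $\aleph_1$.

\begin{quest}
Is the conclusion of Theorem~\ref{T.main} consistent with $\mathfrak d>\aleph_1$?
\end{quest}

\begin{thebibliography}{99}
\bibitem{DFV} B. De Bondt, I. Farah, and A. Vignati, \emph{Saturation of reduced products}, arXiv:2401.12539.
\bibitem{DLT} C. A. Di Prisco, J. Llopis, and S. Todorcevic, \emph{Parametrized partitions of products of finite sets}, Combinatorica \textbf{24} (2004), 209--232.
\bibitem{Do} N. Dobrinen, \emph{Creature forcing and topological Ramsey spaces}, arXiv:1509.06402.
\bibitem{Fa} I. Farah, \emph{Between reduced powers and ultrapowers}, arXiv:1904.11776.
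\bibitem{FS1} I. Farah and S. Shelah, \emph{A dichotomy for the number of ultrapowers}, J. Math. Log. \textbf{10} (2010), 45--81.
\bibitem{FS2} I. Farah and S. Shelah, \emph{Between reduced powers and ultrapowers, II}, arXiv:2011.07352.
\bibitem{FGKS} A. Fischer, M. Goldstern, J. Kellner, and S. Shelah, \emph{Creature forcing and five cardinal characteristics in Cicho\'n's diagram}, arXiv:1402.0367.
\bibitem{GRS} R. L. Graham, B. L. Rothschild, and J. H. Spencer, \emph{Ramsey theory}, 2nd ed., Wiley, 1990.
\bibitem{KS} J. Kellner and S. Shelah, \emph{Decisive creatures and large continuum}, arXiv:math/0601083.
\bibitem{RS} A. Ros{\l}anowski and S. Shelah, \emph{Norms on possibilities I: forcing with trees and creatures}, Mem. Amer. Math. Soc. \textbf{141} (1999), no.~671.
\bibitem{To} S. Todorcevic, \emph{Walks on ordinals and their characteristics}, Progress in Mathematics, vol.~263, Birkh\"auser, 2007.
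\end{thebibliography}
\end{document}
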